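# A short proof of the Mohar–Škoda theorem on alternating embeddings in the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohar and Škoda determined the minor-minimal non-planar graphs with terminals $x,y$ that have no torus embedding with a facial walk visiting $x,y,x,y$. We give a short proof. Apart from elementary facts about connectivity and embeddings, it uses only Wagner's theorem and the bridge criterion for planarity. We also prove that each of the 31 resulting graphs is minimal.

## 1. The theorem

Graphs are finite and simple, and $G$ has two distinct *terminals* $x,y$. A *minor* is obtained by deleting edges or non-terminal vertices and contracting edges other than $xy$. A vertex merged with a terminal becomes that terminal. Isomorphisms may exchange $x$ and $y$. We write $G/xy$ for the graph obtained by identifying the terminals, whether or not they are adjacent.

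Let $\mathcal A$ be the class of graphs that are planar or have a torus embedding with a facial walk visiting $x,y,x,y$ in this order. An *obstruction* is a graph outside $\mathcal A$ whose proper minors all lie in $\mathcal A$. In [3], the class is denoted $\mathcal A^1_{xy}$ and its set of obstructions $\mathcal F^1_{xy}$.

Put $H=G-x-y$. An edge from $x$ or $y$ to $H$ is a *leg*, of colour $X$ or $Y$ respectively. A vertex of $H$ has *type* $X$ or $Y$ if its only leg has that colour, has type $D$ if it has two legs, and is *bare* if it has none. A vertex set is *mixed* if it has legs of both colours.

Three kinds of *arm* can be attached to a vertex $v$ of $H$, called the *root*:

- a *leaf* is a vertex of type $D$ adjacent in $H$ only to $v$;
- a *petal* is a path with both ends joined to $v$, named by the types of its vertices;
- a *fork* is a bare neighbour of $v$ carrying two leaves.

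The *Kuratowski graphs* are $K_5$ and $K_{3,3}$.

**Theorem.** *The obstructions are exactly the 31 graphs in the following five families. In families II–V the edge $xy$ is absent unless stated.*

**I** (7 graphs). A Kuratowski graph together with one or two isolated terminals, or a *split* of a Kuratowski graph. A split replaces one vertex by adjacent terminals and divides its edges between them, each receiving at least one.

**II** (6 graphs). The union of two Kuratowski graphs sharing just the vertices $x,y$, with $xy$ deleted if present. Each of the two components of $H$ is thus a triangle $DDD$, a cycle $XYXY$, or a bare vertex with three leaves.

**III** (6 graphs). A cycle $v_1\dots v_n$ in $H$ with one addition:

| Name | Types on the cycle | Addition |
|---|---|---|
| Pentagon | $DDDDD$ | edge $xy$ |
| Rocket | $DDDDD$ | chord $v_1v_3$ |
| Hexagon | $XYXYXY$ | edge $xy$ |
| Frog | $XYXYXY$ | chord $v_1v_4$ |
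| Hive | $XYXYXY$ | a bare *hub* joined to $v_2,v_4,v_6$ |
| Bullet | $XDXYXY$ | chord $v_1v_3$ |

**IV** (4 graphs). A bare root with five leaves (Star), two leaves and a petal $DDD$ (Four), two leaves and a petal $XYXY$ (Five), or one leaf and a petal $DDDD$ (Lollipop).

**V** (8 graphs). A root with two arms, each a fork or a petal $DD$, $XYX$ or $YXY$. The root has an $X$-leg exactly when neither arm is $XYX$, and a $Y$-leg exactly when neither arm is $YXY$. This gives seven graphs (Saddle, Alien, Bowtie, Human, Doll, Extra, Pinch). The eighth, Ribbon, is a 4-cycle with types bare, $X$, bare, $Y$, with two leaves at each bare vertex.

### Previous work

The classification is due to Mohar and Škoda [3], and I know of no other proof. It underlies their list of the 68 torus obstructions of connectivity two [4], which is used in turn in [5].

The names above are theirs, matched to the configurations described in their proofs. The arXiv version of [3] names two more graphs, Tripod and Mirror. They arise there as three leaves with a petal $XYX$, and one leaf with a petal $XYXYX$. These configurations contract to Star and Hexagon (Section 5), so we omit them. The theorem above implies the main theorem of [3].

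### What is new

The contribution is the proof, which replaces the two long parts of [3].

1. To treat non-planar $G/xy$, the proof in [3] runs a separate minimal-counterexample argument on subdivisions of $K_4$ and $K_{2,3}$, using the Juvan–Marinček–Mohar theorem on eliminating local bridges. We glue an embedding of $G/xy$ together from planar contractions of $G$.
2. When $H$ has a cutvertex, [3] establishes eight structural properties and then works through three cases and seven subcases, most of which branch further. We give each endblock a weight. Total weight at least five yields family IV or Hexagon, and total weight at most four yields family V.

We also avoid the projective plane, its obstructions and the tripod theorem. Section 6 proves minimality, which [3] leaves to the reader.

From [3] we keep the encoding by colours and colour changes, the division according to the connectivity of $H$, the use of three overlapping bridges, and the reductions that remove a planar piece or contract a leaf. Everything we need about these is proved below.

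### Tools

Wagner's theorem [6] says that a graph is planar if and only if it has no Kuratowski minor.

Let $C$ be a cycle in a 2-connected graph. A *bridge* of $C$ is a chord, or a component of the graph minus $V(C)$ (the bridge's *interior*) together with its edges to $C$. Its vertices on $C$ are its *attachments*. They divide $C$ into paths, its *segments*. Two bridges *avoid* each other if all attachments of one lie in one segment of the other, and otherwise they *overlap*. These relations are symmetric.

The **bridge criterion** [1; 2, Chapter 10] says that the graph is planar if and only if $C\cup B$ is planar for every bridge $B$ and the bridges can be divided into two classes of pairwise avoiding bridges. In a plane embedding, bridges on the same side of $C$ avoid each other.

## 2. Counting colour changes

A *drawing* of $G$ is an embedding of $H$ inside a disc, with the legs drawn without crossings to distinct boundary points. The edge $xy$ is ignored. A drawing exists exactly when $G/xy$ is planar. Let $\tau(G)$ be the least number of colour changes around the boundary in a drawing, or $\infty$ if there is none. A finite $\tau(G)$ is even.

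**Lemma 1.** *$G\in\mathcal A$ if and only if $G$ is planar or $\tau(G)\le4$.*

*Proof.* The inequality $\tau(G)\le4$ says that we can regard the disc as a square, with the $X$-legs gathered at the midpoints of two opposite sides and the $Y$-legs at the other two midpoints. The edge $xy$ can be added near a corner. Identifying opposite sides shows that $\tau(G)\le4$ is equivalent to:

$(*)$ $G$ embeds in the torus so that there are two simple closed curves, meeting in a single crossing, of which one meets $G$ just in $x$ and the other just in $y$.

Given a facial walk visiting $x,y,x,y$, join the two occurrences of each terminal through the face. This gives $(*)$. Conversely, suppose $(*)$ holds and $G$ is non-planar. Its non-planar component is cellularly embedded, so it meets both curves. Its face containing the crossing is a disc whose boundary visits $x,y,x,y$. ∎

Both planarity and $(*)$ are preserved by taking minors. They are also preserved by *patching*: attaching a planar graph at at most one vertex, or replacing an edge $uv$ by a graph $J$ with $J+uv$ planar. So $\mathcal A$ is closed under these operations.

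**Lemma 2.** *Suppose that $xy\in E(G)$, or that $H$ or some $H-v$ has two mixed components. Then $G\in\mathcal A$ if and only if $\tau(G)\le4$.*

*Proof.* No cycle of $H$ meets all $x$–$y$ paths. So in any plane embedding of $G$, no cycle separates $x$ from $y$, and they share a face. Identifying them through that face shows $\tau(G)\le2$. Now apply Lemma 1. ∎

The Jordan curve theorem gives two facts about every drawing.

- **(F1)** If $S\subseteq V(H)$ and its complement both induce connected graphs, then the legs at $S$ are consecutive.
- **(F2)** The legs at a 2-connected block of $H$ start on its outer cycle and occur in the order of that cycle.

We may always exchange the colours of the two legs at a vertex of type $D$. Accordingly, define the *weight* of a linear or cyclic word in $X,Y,D$ as the least number of changes when each $D$ is replaced by $XY$ or $YX$. The word of a path or cycle lists the types of its non-bare vertices.

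**Lemma 3.** *The word $D^n$ has weight $n$, rounded up to an even number in the cyclic case. In any other word, each $D$ can be replaced by a single $X$ or $Y$ without altering the weight.*

*Proof.* For $D^n$, use $XY\,YX\,XY\cdots$. In any other word, start at a letter $X$ or $Y$ and walk away from it: once around a cyclic word, or in both directions along a linear one. Expand each $D$ so that the first colour met repeats the preceding colour. Deleting these repeated colours loses no change. The resulting word is a subsequence of every expansion, so it has the original weight. ∎

If $H$ is connected, a *branch* at $v$ is a component of $H-v$. We draw a branch, with its legs and its edges to $v$, in a sector of the disc with apex $v$.

**Lemma 4.** *Suppose the branches at $v$ can be drawn with $W$ changes in total, counted inside their sectors. If $W\le3$, or if $W=4$ and some branch has an odd number of changes, then $\tau(G)\le4$.*

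*Proof.* Treat each leg at $v$ as a branch with no change. A branch with an even number of changes starts and ends in the same colour. Place around $v$ the even branches ending in $X$, one odd branch (if any) running from $X$ to $Y$, the even branches ending in $Y$, and then the other odd branches, each reflected to match its predecessor. A new change can occur only where the circle closes and, if there is no odd branch, between the two even groups. Hence $\tau(G)\le5$, and $\tau(G)$ is even. ∎

## 3. First reductions

Sections 3–5 show that every obstruction has a listed minor. **Suppose that $G$ is an obstruction with no listed minor.** By Lemma 1, $G$ is non-planar and $\tau(G)\ge6$.

**(1)** *The graphs $G-x$ and $G-y$ are planar. So is every graph obtained from $G$ by contracting a connected vertex set containing both terminals.*

Otherwise $G$ has a model of a Kuratowski minor that misses a terminal or has both terminals in one branch set. In the first case we obtain a Kuratowski graph with isolated terminals. In the second, divide that branch set into two connected parts, one for each terminal. This gives a split or, if one part is not needed, an isolated terminal again. All these minors are in family I.

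**(2)** *Let $S\subseteq V(H)$ be non-empty and connected, with at most two neighbours in $G$. Then its neighbours are $x,y$, and $G[S\cup\{x,y\}]+xy$ is non-planar.*

Let $J$ be the graph induced by $S$ and its neighbours. If $S$ has at most one neighbour, then $J$ is planar by (1), so $G$ is obtained by patching $G-S\in\mathcal A$. This is impossible. A non-planar block of $G$ contains both terminals by (1), so it must now be all of $G$. Thus $G$ is 2-connected.

Let the neighbours of $S$ be $u,v$. Replacing $J$ by the edge $uv$ gives a proper minor, so $J+uv$ is non-planar, again by patching. Suppose $\{u,v\}\ne\{x,y\}$. Two paths to $u$ and $v$ from a terminal outside $J$ give a $u$–$v$ path $Q$ in $G-S$. Since $J\cup Q$ is non-planar, $Q$ contains both terminals. Contracting the proper subpath of $Q$ between them leaves $J+uv$ as a minor, contrary to (1). This proves (2).

In particular, *every component of $H$ or of $H-v$ is mixed, and every component of $H-u-v$ has a leg.*

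**(3)** *$H$ is connected.*

Otherwise, for each component $S$, the non-planar graph $G[S\cup\{x,y\}]+xy$ is a minor of $G$, since another component supplies $xy$. By (1), a Kuratowski model in it has $x$ and $y$ in different branch sets. Two components therefore give a minor in family II.

Since $H$ has at least three vertices, it is 2-connected or has a cutvertex.

## 4. The 2-connected case

Assume that $H$ is 2-connected.

**(4)** *Suppose $xy\notin E(G)$, and embed $H$ in the plane with all neighbours of $x$ on its outer cycle $C$. Let $B_x,B_y$ be the bridges of $C$ in $G$ containing $x,y$. Then a third bridge $B$ overlaps both.*

Such an embedding exists because $G-y$ is planar. The bridge $B_x$ is a star, so $B_x\neq B_y$. By (1), the union of $C$ with any one bridge is planar. The bridges other than $B_x,B_y$ lie inside $C$, so they avoid one another. If each also avoided $B_x$ or $B_y$, the bridge criterion would make $G$ planar.

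**(5)** *$G/xy$ is planar.*

If $xy\in E(G)$, this follows from (1). Otherwise take $C$ and $B$ from (4), and let $a_1,\dots,a_k$ be the attachments of $B$ in cyclic order. Every other bridge of $C$ in $H$ has its attachments in one segment of $B$. On the other hand, for each segment, both $B_x$ and $B_y$ have an attachment outside it.

Suppose $k\ge3$. Let $H_i$ consist of the segment from $a_i$ to $a_{i+1}$ and all bridges of $C$ in $H$ attached only to that segment. Consider the vertices of $G$ outside $H_i$ and outside the interior of $B$. They form a connected set containing $x$ and $y$, because each is joined within that set to the path $C-V(H_i)$. Contract this set to $z$, and contract the interior of $B$ to a vertex $b$.

The result is planar by (1), and $b$ is adjacent to $a_i,a_{i+1},z$. So $H_i$, with its legs leading to $z$, embeds in a disc with $a_i,a_{i+1},z$ on the boundary. Now draw $B$ inside $C$ and join a point $z$ outside $C$ to every $a_i$. Replacing the $k$ resulting outer regions by these discs embeds $G/xy$.

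Suppose $k=2$. The two paths of $C-a_1-a_2$ lie in distinct mixed components $S_1,S_2$ of $H-a_1-a_2$. A third component would have a leg. The three components, together with $a_1,a_2$ and one terminal, would then give a $K_{3,3}$ minor, contrary to (1). So there is no third component, and $B$ is the edge $a_1a_2$.

Contracting $S_2\cup\{x,y\}$ to $z$ gives a planar graph. The triangle $a_1a_2z$ bounds a face in it, since $S_1$ is connected. Do the same with $S_1$ and $S_2$ exchanged, and glue along the triangle. This proves (5).

Now take a drawing of $G$, and let $C$ be the outer cycle of $H$ in it. Its word has weight at least six. By Lemma 3, $C$ has distinct vertices $v_1,\dots,v_n$ in cyclic order such that either $n=5$ and all have type $D$, or $n=6$ and they have legs of colours $X,Y,X,Y,X,Y$. If $xy\in E(G)$, we obtain Pentagon or Hexagon.

Otherwise apply (4) to this embedding to obtain $B$. *Mark* an index $i$ modulo $n$ if $B$ has an attachment on the open arc from $v_{i-1}$ through $v_i$ to $v_{i+1}$. Such an attachment can be contracted along $C$ into $v_i$, and this can be done simultaneously for pairwise non-consecutive indices. Hence:

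- for $n=5$, two non-consecutive marks give Rocket;
- for $n=6$, two opposite marks give Frog, and three pairwise non-consecutive marks give Hive.

In the remaining case the marks lie among three consecutive indices, say $1,2,3$. Then all attachments of $B$ lie on the arc from $v_1$ through $v_2$ to $v_3$. Let $a,b$ be the first and last of them. Since $B$ overlaps $B_x$ and $B_y$, the part of this arc strictly between $a$ and $b$ is mixed. Contract that part to a vertex, contract $a$ into $v_1$ and $b$ into $v_3$, and reduce $B$ to a chord. We obtain Rocket or Bullet, a contradiction.

## 5. The cutvertex case

Let $v$ be a cutvertex of $H$. For any branch at $v$, contract $x,y$ and all the other branches to a vertex $z$. This is possible because branches are mixed. By (1) we get a planar graph, and it contains the edge $zv$. Gluing these graphs along $zv$ shows that $G/xy$ is planar. Fix a drawing of $G$.

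An *end* is an endblock of $H$, and its *root* is its cutvertex. There are at least two ends, and every branch at a cutvertex contains an end (apart from its root). Deleting the root from the outer boundary of an end leaves a path, possibly a single vertex. The *weight* of the end is the weight of this path's word. It is positive, and by (F1) and (F2) the end can be drawn with that many changes.

By Lemma 3, an end of weight at least $w\ge2$ has as a minor, at the same root, the petal $D^w$ or an alternating petal with $w+1$ letters. Moreover:

> Every end yields a leaf as a minor, and every end of weight at least two yields two leaves.

For the first statement, contract all its non-root vertices together. For the second, delete the middle edge of the petal $DD$, or contract the middle leg of $XYX$ or $YXY$.

### Total weight at least five

Contract the roots and all vertices outside the ends to one vertex. Let $w$ be the largest weight of an end.

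- If $w\le2$, the ends yield five leaves, giving Star.
- If $w=3$, the other ends yield two leaves, giving Four or Five.
- If $w\ge4$, another end yields a leaf. We obtain Lollipop or, up to exchanging colours, a leaf with a petal $XYXYX$. In the latter, contracting the $Y$-leg of the leaf gives Hexagon.

### Total weight at most four

**(6)** *An end of weight one is a leaf.*

Otherwise contract it to a leaf. This proper minor has $\tau\le4$ by Lemma 2. The original end, reflected if necessary, can be drawn in place of the leaf, so $\tau(G)\le4$, a contradiction.

**(7)** *The root $u$ of a leaf $\ell$ has at least three branches.*

Suppose it has two. If $u$ is the only cutvertex, both branches are ends, and Lemma 4 gives $\tau(G)\le4$. Otherwise another cutvertex still has two mixed branches after $u\ell$ is contracted, so the contracted graph has $\tau\le4$ by Lemma 2. Its two legs at $u$ are consecutive by (F1). Drawing $\ell$ between them, with parallel legs, again gives $\tau(G)\le4$.

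**(8)** *Every leaf shares its root with another leaf.*

Let $u$ be the root of a leaf. A branch at $u$ that is not itself a leaf contains ends of total weight at least two. Otherwise, by (6), its only end would be a leaf with root $u'\ne u$. But by (7), $u'$ has two branches avoiding $u$, and each contains an end. So if $u$ carried only one leaf, (7) would give total weight at least $1+2+2$. This proves (8).

A *tip* is either a 2-connected end or the set of all leaves at one root. By (6) and (8), every tip has weight at least two. If there were only one tip, $H$ would be a star, and Lemma 4 would give $\tau(G)\le4$. Hence **there are exactly two tips, each of weight two.** Let $u,v$ be their roots, possibly equal. Let $R$ be the connected graph obtained from $H$ by deleting the non-root vertices of both tips.

From now on we ignore consecutive repetitions of a colour. A pair of leaves, or an end with word $DD$, can be drawn to read either $XYX$ or $YXY$. By Lemma 3, any other tip can be drawn to read one of these words and has the corresponding petal as a minor. Call that word its *type*. Legs at the root of a pair of leaves can be drawn alongside the legs of the leaves at no cost, so we disregard them.

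If neither tip has type $XYX$, then $R$ has an $X$-leg. Otherwise we could draw both tips as $YXY$, the $X$-legs would form two intervals, and $\tau(G)\le4$. The same holds with the colours exchanged. Thus $R$ has the legs required at the root in family V, and it remains to collect them.

Every component of $R-u-v$ has two distinct neighbours $u,v$ in $H$, since otherwise it would contain a further end.

- If neither tip is a pair of leaves, contract $R$ to a vertex.
- If only the tip at $u$ is a pair of leaves, then $R-u$ has a leg, and so $u\ne v$. Contract $R-u$ into $v$. The pair becomes a fork.
- If both tips are pairs of leaves, then $R-u-v$ is mixed. A mixed component gives two forks at a root of type $D$. If there is none, two components with different colours give Ribbon.

In each case, reducing the tips and deleting surplus edges gives a member of family V. This contradiction proves that **every obstruction has a listed minor**.

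## 6. The listed graphs are obstructions

### None belongs to $\mathcal A$

In family I, both $G$ and $G/xy$ are non-planar. For the other families we first show $\tau\ge6$.

In II, each component of $H$ needs four changes on its own, because it becomes non-planar when the terminals and $xy$ are added. The two components occupy complementary boundary intervals, each therefore containing at least three changes.

Give a leaf weight one, a fork weight two, and a petal the weight of its word. By (F1) and (F2), every drawing of a graph in III or IV has at least five changes.

In V, the two arms (the two pairs of leaves, for Ribbon) occupy disjoint intervals with at least two changes each. If there were only four changes, the extreme legs of both intervals and all legs outside them would have one colour, say $Y$. But there is an arm $XYX$ or an $X$-leg outside the intervals.

Lemma 2 now applies to all these graphs except Rocket, Frog, Hive and Bullet. Those four are non-planar because the displayed cycle has three pairwise overlapping bridges, so Lemma 1 applies.

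Consequently **every obstruction is listed**.

### All are minimal

For II, IV and V, we show that deleting or contracting any edge gives a member of $\mathcal A$. Call either of these an *operation*.

**Family II.** Each side, with $xy$ added, is $K_5$, $K_{3,3}$ or $K_{3,3}+xy$. It has $\tau=4$, and an operation on any edge other than $xy$ makes it planar. So an operation on one side gives a graph obtained by patching the other.

**Families IV and V.** A component of $H$ that is a path can be patched into the edge $xy$, so neither it nor $xy$ affects whether $\tau\le4$. Ignore these, and ignore legs at the root, as Lemma 4 allows. Then an operation on an arm of weight $w$ leaves branches drawable with fewer than $w$ changes, or else $w=2$ and it leaves two branches with one change each.

To see this, note that a pendant path can be drawn with at most one change, by putting the two colours on opposite sides. This settles leaves and forks. In a petal, deleting a leg or contracting a cycle edge lowers the weight by Lemma 3. Any other operation leaves at most two pendant paths.

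Lemma 4 therefore handles all operations on arms, except on the leaf of Lollipop. For a leaf of Ribbon, apply it at that leaf's root, where the large branch can be drawn as $X\,XYX\,Y$, with three changes. The remaining operations are as follows.

- Contracting Lollipop's leaf into its root gives a planar graph. Any other operation on that leaf leaves a cycle with four vertices of type $D$ and at most one further leg, possibly subdivided. So $\tau\le4$.
- In V, contracting a leg at the root turns $H$ into two paths. After deleting one, say the $X$-leg, draw both arms as $YXY$.
- In Ribbon, after an operation at the vertex of type $X$, every $X$-leg (possibly subdivided) is at a leaf or at the root of a leaf. Draw both pairs as $YXY$. The vertex of type $Y$ is symmetric.

**Families I and III.** By Sections 3–5, it suffices to exclude a proper listed minor, which would have fewer edges. The graphs in I have at most 11 edges, Hexagon and Frog have 13, Bullet and Pinch have 14, and all others have at least 15.

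Proper minors of a Kuratowski graph with isolated terminals are planar. A split becomes planar when either terminal is deleted, so it could only contain another split. The vertex and edge counts of the splits, $(6,11)$, $(6,11)$ and $(7,10)$, exclude this.

Graphs in III have $G/xy$ planar, so they have no minor in I. This settles Hexagon and Frog. It also settles Bullet, which has the same number of vertices as these two and contains neither as a subgraph. The only graphs in II–V with at most seven vertices are Pentagon, Rocket and Bowtie (two petals $DD$). All have 16 edges, which settles Pentagon and Rocket.

Finally, Hive has nine vertices and 15 edges. It does not contain Pinch, which has nine vertices and a vertex of degree four in $H$. Any other proper listed minor would be a spanning subgraph of a single-edge contraction of Hive, and would have a 6-cycle in $H$ with no bare vertex. Contracting an edge at the hub gives a planar graph. The only other way to give the hub a leg is to contract one of its neighbours into a terminal, and this leaves no 6-cycle in $H$. So Hive is minimal, and the theorem is proved. ∎
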